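# The conjectured repetition threshold for rich words fails on five letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořáková, Mol and Pelantová determined the repetition threshold of rich words on four letters, confirming the case d = 4 of a conjectured formula for d letters. We prove that the conjectured value is an upper bound for every d. We then disprove the formula for every odd d ≥ 5 and every d ≥ 38, and show that it predicts the wrong exponential rate of convergence to 2. No proof uses a computer search.

## 1. Introduction

A word of length n is *rich* if it has n distinct nonempty palindromic factors. An infinite word is rich if all its factors are. Let RT_d be the infimum of the critical exponents of infinite rich words on d letters.

Let Λ = Λ(d) > 2 satisfy Λ^{d−1}(Λ−2) = 1, and put

$$T_d=1+\frac1{3-\Lambda}=2+\frac1{\Lambda^{d-1}-1}.$$

By [2], T_d is the asymptotic critical exponent E\*(**u**_{2d−1}) of the morphic word studied in [1]. Since 2 < Λ < 2 + 2^{1−d},

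$$2^{d-1}<\Lambda^{d-1}<2^{d-1}\exp\big((d-1)/2^d\big).\tag{1}$$

In particular, T_d − 2 is asymptotic to 2^{1−d}.

**Previous results.** The equality RT_d = T_d was proved for d = 2 by Currie, Mol and Rampersad [4], for d = 3 by Currie, Mol and Peltomäki [5], and for d = 4 by Dvořáková, Mol and Pelantová [1]. Dvořáková and Pelantová [3] conjectured it for all d. It is Conjecture 1.1 of [1], and it follows from the structural Conjecture 1.4 there. Even the inequality RT_d ≤ T_d is left open in [1] for every d ≥ 5.

The best upper bounds for d ≥ 5 were RT_d ≤ T_4 ≈ 2.1197 and RT_{k+2^k} ≤ T_{k+1} [3]. The latter gives RT_d ≤ 2 + O(1/d). The lower bound RT_d ≥ 2 is due to Pelantová and Starosta [8].

**New results.**

**Theorem A.** RT_d ≤ T_d for every d ≥ 2.

**Theorem B.** RT_d < T_d for every odd d ≥ 5 and every d ≥ 38. For odd d ≥ 5,

$$RT_d\le 2+\frac{3}{13\cdot2^{d-3}-1}.$$

In particular, RT_5 ≤ 35/17 = 2.05882…, whereas T_5 = 2.0592….

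Thus both conjectures fail in their first open case.

**Theorem C.** Let λ = 2 + √5, σ = log 4 / log(4λ) and γ = λ^σ = 2.0282…. For every d ≥ 4,

$$2(3+2\sqrt2)^{-d}\le RT_d-2\le 6\gamma^{1-d}.$$

Hence (RT_d − 2)/(T_d − 2) tends to 0 exponentially fast.

We do not determine RT_d exactly for any d ≥ 5. Whether RT_d = T_d remains open for the even d from 6 to 36.

Our words are built by repeatedly reflecting a finite word at both ends. This is a truncated form of palindromic closure, which is known to preserve richness [7]. The left–right symmetry of the construction is suggested by the symmetries observed in [1]. Section 6 is inspired by Vesti's long rich square-free words [9], and Section 7 adapts his argument bounding their length.

## 2. Reflections

We place words on the real line, with each letter on a unit interval, so that every occurrence of a factor has a *centre*. We write $\tilde w$ for the reversal of w. A factor is *unioccurrent* if it occurs exactly once. An *atom* is a word a or aa, where a is a letter. Every nonempty palindrome has a central atom.

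An *overlap* is a word with a period P and length 2P + e, where e ≥ 1. In an overlap, every factor of length 2 occurs at least twice, and the last letter occurs at least three times.

We use two standard facts.

- Appending a letter to a word creates at most one new palindrome. A word is rich exactly when each of its letters, read in order, creates one [6].
- A word is rich exactly when every complete return to a nonempty palindrome is a palindrome [7]. A *complete return* to v is a factor with exactly two occurrences of v, one as a prefix and one as a suffix.

**Lemma 1.** Suppose that appending a letter creates a new palindrome Z. Suppose it also creates a suffix F of period P and length 2P + e, with e ≥ 1, such that neither F nor $\tilde F$ occurred before. Then Z has a central factor v with

$$|v|+|Z|=2P+2e,\qquad e\le |v|<|Z|,$$

and v also occurs P positions to the left of its central position.

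*Proof.* If F were a proper suffix of Z, then $\tilde F$ would be a proper prefix of Z and would have occurred before. So Z is a suffix of F. Since Z is new, |Z| > P + e. Hence e ≤ 2P + 2e − |Z| < |Z|. The central factor of Z of length 2P + 2e − |Z| starts P letters after the start of F, so it is also a prefix of F. ∎

We also use the following observation.

**(O)** The last occurrence of a palindrome begins strictly to the left of every palindromic occurrence whose centre is further right.

Otherwise it would lie inside that palindrome, and reflecting it there would give a later occurrence.

A *right mirror* of w is an occurrence of a nonempty palindrome u, followed by a letter b, such that bub is not a factor of w. We call bub its *key*. *Left mirrors* are defined in the same way, with b preceding u. A mirror is the longest palindrome at its centre.

Suppose w ends with a unioccurrent palindrome K centred at y. Let u be a right mirror with centre x and key bub, and suppose u begins strictly to the left of K. Then x < y. Write XK for the suffix of w that starts at u. The *reflection of w up to u* is

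$$w'=w\tilde Xb.$$

Put $Q=XK\tilde X$. This palindrome begins with ub, so w′ ends with bub, centred at 2y − x. Also |Q| = |u| + 2(y − x).

**Lemma 2.**

(a) Each appended letter creates a new palindrome. These are the central factors of Q longer than K, and finally bub.

(b) Every left or right mirror of w whose centre is not y and whose key is not bub remains a mirror of w′. Moreover, Q is a right mirror of w′, and it is a left mirror unless it is a prefix.

(c) If the last occurrence in w of a palindrome v begins strictly to the left of u, then it is also the last occurrence in w′.

(d) If a central factor v of u has its last occurrence in w centred at x, then v has no occurrence in w′ centred strictly between x and 2y − x.

*Proof.* (a) No occurrence of K is centred to the left of y, so the stated central factors of Q are new when they appear. The key bub is not a factor of w. Nor is it one of these central factors, since then K would be a central factor of u and would occur at x. So bub is new.

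(b) The same argument shows that the other keys are not among the new palindromes. For any letter c, the word cQc is longer than every new palindrome. It is not a factor of w, because K occurs in w only as a suffix.

(c) Suppose there is a next occurrence of v. It ends at an appended letter. The new palindrome Z ending there cannot be a suffix of v, so v is a proper suffix of Z, and hence a proper prefix of Z. But Z does not begin to the left of u. This gives an occurrence of v between two consecutive ones, a contradiction.

(d) Such an occurrence lies in Q, so by symmetry we may assume that its centre is in (x, y]. It cannot lie in w, so it extends beyond w and therefore contains K. Then K is a factor of u, contradicting its unioccurrence in w. ∎

## 3. From a seed to an infinite word

A *seed* on j letters is a rich overlap-free word V with the following properties:

- V contains all 2j atoms and begins with a unioccurrent atom.
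- If # is a new letter, the last occurrence of each of the other 2j − 1 atoms is central in a right mirror of V#.

Given a seed and an integer g ≥ 0, form

$$H=V\,c_1c_1\,c_2c_2\cdots c_gc_g\,V^*.$$

Here V\* is a copy of $\tilde V$ on a disjoint alphabet, and the c_t are further new letters. Centre H at 0, and put

$$d=2j+g,\qquad n=2j+2g.$$

The word H has d letters. It is a concatenation of rich overlap-free blocks on disjoint alphabets. Hence it is rich and overlap-free, and each of its palindromes lies within one block.

Let y_0 < … < y_{n−1} be the centres of the first occurrences of the n atoms of c_1c_1⋯c_gc_gV\*. The atom at y_{n−1} is a unioccurrent suffix of H.

For i ≤ n − 2 there are a left mirror at y_i and a right mirror at −y_i, of a common length p_i. For i < 2g these mirrors are the atoms c_t and c_tc_t themselves. The 2n − 2 keys are distinct, since any two differ in their central atom or their outer letter.

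Extend these sequences by setting, for i ≥ 0,

$$y_{i+n}=2y_{i+n-1}+y_i,\qquad P_i=y_{i+n}+y_i=2(y_{i+n-1}+y_i),\qquad p_{i+n-1}=p_i+P_i.\tag{2}$$

Since y_{n−1} + y_0 > 0, the sequence (y_i) is increasing, and

$$P_{i+1}-2P_i=2(y_{i+1}-y_i)>0.\tag{3}$$

**Proposition 3.** If p_i ≤ εP_i for all i ≥ 0, then RT_d ≤ 2 + ε.

*Proof.* **Construction.** We build nested words H = H_{n−1}, H_n, … and palindromes K_i^± centred at ±y_i. For i < n, these palindromes are the atoms at those centres. We maintain three properties.

1. H_k is rich, begins with K_k^−, and ends with K_k^+.
2. For k − n + 1 ≤ i ≤ k, the first occurrence of K_i^+ in H_k is at y_i, and the last occurrence of K_i^− is at −y_i.
3. For k − n + 1 ≤ i < k, there are a left mirror at y_i and a right mirror at −y_i, both of length p_i. All their keys are distinct.

These hold for k = n − 1. Given H_k, put i = k − n + 1 and let u be the right mirror at −y_i. The suffix K_k^+ is unioccurrent. The mirror u contains K_i^−, so by (O) it begins to the left of K_k^+. Reflect H_k up to u.

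The result is rich and ends with a unioccurrent palindrome centred at 2y_k + y_i = y_{k+1}. Call it K_{k+1}^+. By (O), the palindromes K_{i+1}^−, …, K_k^− begin to the left of u, so they remain last occurrences by Lemma 2(c).

In particular, Q is not a prefix. It is therefore a left mirror at y_k, of length p_i + P_i = p_k. Its key differs from the old keys because Q is new. The other 2n − 3 mirrors survive by Lemma 2(b).

Now perform the symmetric operation at the left end, using the left mirror at y_i. The result H_{k+1} satisfies 1–3. Let **z** be the two-sided limit. All its factors are rich.

**Claim.** If a nonempty palindrome v shorter than K_k^+ occurs in **z** at the centres y_k and y_k − P, with P > 0, then |v| ≤ εP. The same holds for K_k^− and the centres −y_k and −y_k + P.

We prove both statements by induction on k, treating the first. For k < n there is no such v, because K_k^+ is an atom.

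For k ≥ n, put i = k − n. Then K_k^+ = bub, where u is the mirror at −y_i. So v is a central factor of u, and |v| ≤ p_i ≤ εP_i. This settles the case P ≥ P_i.

If P < P_i, then y_k − P lies strictly between −y_i and y_k. By Lemma 2(d), K_i^− does not occur at that centre, so v is shorter than K_i^−. Reflecting inside Q shows that v occurs at −y_i and at −y_i + P. The induction hypothesis applies, and the Claim follows.

**Exponents.** Let F be a factor of **z** with period P and length 2P + e, where e ≥ 1. Since H is overlap-free, F or $\tilde F$ first appears when some letter is added. By symmetry, assume it is added on the right.

The new palindrome Z is centred at some y_k and contains K_k^+ centrally. At that moment, K_k^+ has no occurrence further left. So the palindrome v of Lemma 1 is shorter than K_k^+, and the Claim gives e ≤ |v| ≤ εP.

Thus the right half of **z** is an infinite rich word with critical exponent at most 2 + ε. ∎

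**Corollary 4.** If 0 < N ≤ 2^{n−1} − 1 and Np_i ≤ 2^iP_0 for 0 ≤ i ≤ n − 2, then RT_d ≤ 2 + 1/N.

*Proof.* By (3), Np_i ≤ P_i for i ≤ n − 2. Whenever Np_i ≤ P_i, we also have

$$Np_{i+n-1}\le(N+1)P_i\le2^{n-1}P_i\le P_{i+n-1}.$$

So Proposition 3 applies with ε = 1/N. ∎

## 4. Odd alphabets

We use two families of Zimin-like palindromes. Both begin with Z_1 = 1 and Z_2 = 121.

- **Type I:** Z_3 = 12122121 and Z_4 = Z_3Z_3.
- **Type II:** Z_3 = 121121 and Z_4 = Z_3 22 Z_3.

Up to renaming, both words Z_4 appear in the searches of [1]. For t ≥ 2, with a new letter a, put

$$Z_{2t+1}=Z_{2t}\,a\,Z_{2t},\qquad Z_{2t+2}=Z_{2t+1}\,aa\,Z_{2t+1}.$$

Write z_k = |Z_k|. The central atom of each Z_k is unioccurrent in Z_k.

Every Z_k is rich and overlap-free. To see this, suppose first that the prefix of Z_k ending with its central atom has both properties. Each remaining letter creates a new palindrome centred at that atom. No overlap appears, since Lemma 1 would give an earlier occurrence of the atom. So it suffices to check these prefixes for k ≥ 4.

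- For k = 4, they are 121221211 and 12112122. Both are rich and overlap-free by inspection.
- Appending the new letter a to Z_{2t} preserves both properties.
- Appending aa to Z_{2t+1} creates the palindromes aZ_{2t}a and aa. It creates no overlap: after the first letter, a occurs only twice, and after the second, aa occurs only once.

For j ≥ 2, let V\* be the prefix of Z_{2j} ending with its central atom. For k < 2j, its prefix Z_k is a left mirror of #V\*, centred at the first occurrence of an atom. Hence the reversal of V\* is a seed, with

$$y_{2g+k-1}=g+z_k/2\quad(1\le k\le2j),\qquad p_{2g+k-1}=z_k\quad(1\le k<2j).\tag{4}$$

**Proof of Theorem B for odd d.** Let d = 2j + 1 ≥ 5. Use type I and g = 1, so that n = d + 1 and y_0 = −1/2. From z_4 = 16 and z_{2t+2} = 4z_{2t} + 4 we obtain

$$N:=P_0=z_{2j}+1=\frac{13\cdot2^{d-3}-1}{3}\le 2^{n-1}-1.$$

We have p_0 = 1 and p_1 = 2. Since z_{k+1} + 2 ≤ 2(z_k + 2), we also have p_i = z_{i−1} ≤ 2^i for 2 ≤ i ≤ n − 2. Corollary 4 gives RT_d ≤ 2 + 1/N.

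It remains to check that Λ^{d−1} < N + 1. For d ≥ 7, this follows from (1), because N + 1 > (13/12)2^{d−1} and exp(6/128) < 13/12. For d = 5, we have

$$37^4=1874161<1889568=18^5.$$

Hence Λ > 37/18, and Λ^4 = 1/(Λ − 2) < 18 = N + 1. ∎

**Example.** For d = 5,

$$H=112122121\;00\;343443433.$$

The ratios p_i/P_i begin 1/17, 2/35, 1/73, 3/148, 8/301, 18/610. With Y = 3434434334344343, the word to the right of the central 00 begins

$$Y0Y00Y0Y\;00\,1\,00\;Y0Y00Y0Y\;00\,121\cdots.$$

It contains 0Y0Y0, so its critical exponent is exactly 35/17.

## 5. Even alphabets: proof of Theorem A

The cases d ≤ 4 are known [1, 4, 5], and Section 4 covers odd d ≥ 5. Let d ≥ 6 be even. Use type II and g = 0, so that n = d. Put ε = T_d − 2 = 1/(Λ^{n−1} − 1). We must show that p_i ≤ εP_i for all i.

**A periodic correction.** For 0 ≤ i ≤ n − 2, put m_i = z_{i+2} − 2z_{i+1}. These numbers are 1, 0, 2, 1, 2, …, 1, 2. By (2) and (4), p_i = z_{i+1} for i ≤ n − 2, and p_{n−1} = z_n + 2.

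Define q_i = p_{i+n} − 2p_{i+n−1} − p_i. The sequence (P_i) satisfies the same recurrence as (y_i), so (2) shows that (q_i) has period n − 1. For i ≤ n − 2, equations (2) and (3) give

$$q_i=(p_{i+1}-2p_i)+m_i.\tag{5}$$

Thus q_i = 2m_i for i < n − 2, and q_{n−2} = 6.

Set κ_i = Σ_{t≥0} 3^{−t−1}q_{i+t}. This sequence has period n − 1 and satisfies 3κ_i = q_i + κ_{i+1}. Since 0 ≤ κ_i ≤ 3, we have κ_1 = κ_2/3 ≤ 1 and κ_0 = (2 + κ_1)/3 ≤ 1.

Put θ = 1/4 + κ_0/3. Induction on s gives

$$\kappa_{n-2-s}=\tfrac32+\tfrac14(-1)^s+\theta3^{-s}\qquad(0\le s\le n-4).$$

In particular κ_2 ≥ 7/4. It follows that

$$\min_i\kappa_i=\kappa_1\ge\tfrac7{12},\qquad \tfrac{31}{36}\le\kappa_0\le1,\qquad\tfrac{29}{54}\le\theta\le\tfrac7{12}.$$

**The error term.** Put δ_i = p_i + κ_i − εP_i. It suffices to prove that |δ_i| ≤ κ_1 for all i.

The sequence (p_i + κ_i) satisfies the recurrence of (y_i). Its characteristic polynomial is

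$$x^n-2x^{n-1}-1=(x-\Lambda)\Big(x^{n-1}+\sum_{t=0}^{n-2}\Lambda^{-1-t}x^t\Big).$$

The coefficients in the sum are positive and add up to less than 1. So every root other than Λ lies in the open unit disc, and p_i + κ_i = CΛ^i + o(1) for some constant C. Consequently,

$$P_i=p_{i+n-1}-p_i=C(\Lambda^{n-1}-1)\Lambda^i+o(1),$$

and δ_i → 0.

The recurrence, together with (3) and (5), gives

$$2\delta_i=\delta_{i+1}-\delta_{i-n+1}\quad(i\ge n-1),\qquad 2\delta_i=\delta_{i+1}+r_i\quad(i\le n-2),\tag{6}$$

where r_i = m_i − κ_i + ω_i and ω_i = ε(z_{i+2} − z_{i+1}).

We have z_{i+2} − z_{i+1} ≤ 2^{i+1}. This is immediate for i ≤ 1, and otherwise follows from z_k + 2 ≤ 2^k for k ≥ 3. Also ε ≤ 2^{1−n}, because (1) gives

$$\Lambda^{n-1}-2^{n-1}\ge(n-1)2^{n-2}\Lambda^{1-n}\ge(n-1)/4>1.$$

So 0 < ω_i ≤ 2^{i+2−n}. For i = n − 2 − s ≥ 2, we have r_i = (−1)^s/4 − θ3^{−s} + ω_i. The bounds above yield

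$$0\le r_0\le\tfrac12,\qquad |r_1|\le\kappa_1,\qquad |r_i|\le\tfrac12\ \ (2\le i\le n-3),\qquad-\tfrac13\le r_{n-2}\le\tfrac{77}{108}.$$

**A maximum principle.** Since δ_i → 0, the maximum M = max |δ_i| exists. Let i be the least index attaining it. The first equation of (6) rules out i ≥ n − 1. The remaining cases are as follows.

- If i ≤ n − 3, then M ≤ |r_i| ≤ κ_1.
- If δ_{n−2} = −M, then M ≤ −r_{n−2} ≤ 1/3.
- Suppose δ_{n−2} = M. Since r_0 ≥ 0, we have δ_0 ≥ −M/2, and hence δ_{n−1} ≤ 3M/4. Then 2M ≤ 3M/4 + 77/108, so M ≤ 77/135 < 7/12.

In every case M ≤ κ_1. Proposition 3 completes the proof. ∎

## 6. Exponentially longer seeds

The seeds above have length of order 4^j. We now construct seeds with length of order (2 + √5)^j.

Let B_1B_2B_3⋯ = 112233⋯. List the atoms in two ways:

$$(\alpha_1,\alpha_2,\dots)=(11,1,22,2,\dots),\qquad(\beta_1,\beta_2,\dots)=(1,11,2,22,\dots).$$

If l ≡ s (mod 2), then |α_l| + |β_s| = 3.

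Starting from W_3 = 112, we define words W_s ending with the unioccurrent atom β_s. For l < s, let S(l,s) be the suffix of W_s starting at the last occurrence of α_l. Put h = ⌊s/2⌋ − 1. For 1 ≤ t ≤ h, write

$$S(s-2t,s)=\alpha_{s-2t}M_t\beta_s,\qquad E_t=\tilde M_t\,\alpha_{s-2t}\,M_t\,\beta_s.$$

Then set

$$W_{s+1}=W_s\,E_hE_{h-1}\cdots E_1\,B_{s+1}.$$

For example, W_4 = 1122, W_5 = 1122·122·3 and W_6 = 11221223·223·3.

Inductively, the last occurrences of α_1, α_2, … start in that order. Indeed, β_sE_t is a palindrome containing α_{s−2t} only at its centre. It contains no α_l with l < s − 2t, and it ends with S(s − 2t, s). Therefore

$$S(l,s+1)=S(l,s)\Big(\prod_{t:\ s-2t>l}E_t\Big)B_{s+1},$$

with the product taken in decreasing order of t. The new suffix is S(s, s + 1) = B_sB_{s+1}.

It follows that G_{s−l} = |S(l,s)| depends only on s − l, and that N_t = |E_t| depends only on t. They satisfy

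$$G_1=2,\qquad G_{m+1}=G_m+1+\sum_{1\le t<m/2}N_t,\qquad N_t=2G_{2t}-3.$$

Hence N_{t+1} = 3N_t + 4(1 + N_1 + … + N_{t−1}), and so

$$N_1=3,\qquad N_2=13,\qquad N_{t+2}=4N_{t+1}+N_t.$$

Thus N_t is the Fibonacci number F_{3t+1}. In particular, N_{t+1} > 4N_t and N_t ≥ 3λ^{t−1}.

Put R_t = 2 + N_1 + … + N_{t−1}. By induction, 2R_t ≤ N_t for t ≥ 2.

**Lemma 5.** W_s is rich and overlap-free. If l ≥ 2 and the letter of α_l is smaller than B_s, then the last α_l is central in a right mirror. This mirror has length at most R_{⌈(s−l)/2⌉}.

*Proof.* This holds for s = 3 and s = 4. Assume it for some s ≥ 4, and let u_t be the mirror at α_{s−2t}. Then |u_t| ≤ R_t. In particular, u_1 = α_{s−2}.

By (O), the mirror at α_l and its following letter lie in S(l′,s) whenever l′ < l. So they are copied whenever that suffix is copied.

**Richness.** We obtain W_{s+1} by successive reflections. First reflect W_s up to u_h. This produces the prefix of W_{s+1} ending with the key of u_h, centred in β_sE_h.

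Suppose we have reached the key of u_t, where t ≥ 2. This key lies inside β_sE_t. Reflect up to the copy of u_{t−1} at the last α_{s−2t+2} before E_t. This copy begins to the left of β_sE_t. It is still a mirror by Lemma 2(b), since keys with different central atoms are distinct.

This reflection reaches the key of u_{t−1}, centred in β_sE_{t−1}. It also creates a right mirror Q_t centred in β_sE_t, with

$$|Q_t|=N_t+N_{t-1}+|u_{t-1}|\le R_{t+1}.$$

Eventually we reach the key B_sα_{s−2}B_s of u_1. Put Q_1 = β_sα_{s−2}β_s = β_sE_1. If s is odd, Q_1 is that key. If s is even, one more letter creates Q_1 as a new palindrome. Finally, B_{s+1} creates β_{s+1}. So W_{s+1} is rich.

**Mirrors.** The palindrome Q_1 has length at most R_2 = 5. It is a right mirror, because its key contains β_{s+1} twice.

The other Q_t and the old mirrors at α_l with s − l odd survive the reflections by Lemma 2(b). They also survive the final letters, because neither Q_1 nor β_{s+1} is one of their keys.

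For s − l even, the last α_l is central in the corresponding Q_t. For s − l odd, it is central in the old mirror or in a copy of it. When B_{s+1} is a new letter, the last α_{s−1} and the last α_s become mirrors, of lengths 2 and 1. All the stated length bounds follow.

**Overlaps.** Apply Lemma 1 at the first moment an overlap appears. The new palindrome Z cannot be centred at the original β_s, since v would give an earlier occurrence of that atom. It cannot be the atom β_{s+1}, since 0 < |v| < |Z| and the two lengths have equal parity.

So Z is a central factor of some Q_t and contains the key of u_t. That key has no earlier occurrence, so v is a central factor of u_t. The previous occurrence of its central atom α_{s−2t} is N_t positions to the left. Hence P ≥ N_t.

For t ≥ 2, this gives

$$2N_t<|Z|+|v|\le R_{t+1}+R_t=N_t+2R_t\le2N_t,$$

a contradiction. For t = 1, it gives 6 < |Q_1| + |α_{s−2}| = 6, also a contradiction. ∎

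**Proposition 6.** If 1 ≤ j < d/2, then

$$RT_d\le2+\frac1{\min(F_{3j+1},\,4^{d-j-1})}.$$

*Proof.* Write W_{2j+1} = V#. The word V begins with the unioccurrent atom 11, so it is a seed by Lemma 5. Take g = d − 2j ≥ 1. Then

$$n=2(d-j),\qquad y_0=\tfrac12-g,\qquad y_{n-1}=g+|V|-1.$$

Hence P_0 = 2|V| − 1 = 2G_{2j} − 3 = N_j.

Let N = min(N_j, 2^{n−2}). For i < 2g we have p_i ≤ 2^i, so Np_i ≤ 2^iP_0.

For i = 2g + m − 1 with 1 ≤ m < 2j, put t = ⌈m/2⌉. Lemma 5 gives p_i ≤ R_t ≤ N_t. Therefore

$$Np_i\le2^{2g+2j-2}N_t\le2^{2g+2t-2}N_j\le2^iP_0.$$

Apply Corollary 4. ∎

**Proof of Theorem B for even d ≥ 38.** Take j = d/2 − 1 ≥ 18. Since

$$N_{18}=F_{55}=139583862445>1.01\cdot2^{37},$$

we have N_j > 1.01·2^{d−1}. Also 4^{d−j−1} = 2^d. By (1), both numbers exceed Λ^{d−1}, so RT_d < T_d. ∎

**Proof of the upper bound in Theorem C.** Take j = ⌊σ(d − 1)⌋. Since σ = 0.489…, we have 1 ≤ j < d/2. As γ = λ^σ = 4^{1−σ},

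$$4^{d-j-1}\ge\gamma^{d-1},\qquad N_j\ge3\lambda^{-2}\gamma^{d-1}>\gamma^{d-1}/6.$$

Apply Proposition 6. ∎

## 7. The lower bound

Put μ = 1 + √2. The following argument adapts Vesti's lemmas on square-free words [9].

**Lemma 7.** Let w be a rich overlap-free word on k letters with no two equal adjacent letters. Then |w| + 1 ≤ μ^k.

*Proof.* Every nonempty palindromic factor of w has odd length. Its middle letter c is unioccurrent in it. Otherwise the complete return cXc starting at the middle would be a palindrome, and w would contain cXcXc.

We use induction on k; the empty word is trivial. Let a be the letter whose first occurrence is rightmost, and write

$$w=S_0\,a\,S_1\,a\cdots a\,S_t\,a\,S_{t+1},$$

where no S_i contains a. Let A_i be the set of letters of S_i, so that A_i ⊆ A_0. For 1 ≤ i ≤ t, richness gives $S_i=\tilde X_ic_iX_i$, where the letter c_i does not occur in X_i.

We claim that A_{i+1} ⊆ A_i ∖ {c_i} for 1 ≤ i ≤ t. Assume this for smaller indices. Then c_i ∈ A_{i−1}. The complete return to c_i ending in S_i contains exactly one a, so S_{i−1} ends with c_iX_i. If c_i ∈ A_{i+1}, then likewise S_{i+1} begins with $\tilde X_ic_i$. This gives the overlap $(c_iX_ia\tilde X_i)^2c_i$. So c_i ∉ A_{i+1}.

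Now suppose that c ∈ A_{i+1} ∖ A_i. The complete return to c spanning S_i begins in some S_h with h < i. It is a palindrome, so S_{h+1} = S_i, and the induction hypothesis forces h = i − 1. This palindrome therefore has middle letter c_i. It also contains the suffix c_iX_i of S_{i−1}, contradicting the unioccurrence of its middle letter. The claim follows.

Thus |A_i| ≤ k − i for 1 ≤ i ≤ t + 1. Applying the induction hypothesis on k to S_0, the X_i and S_{t+1} gives

$$|w|+1\le\mu^{k-1}+2\sum_{i=1}^t\mu^{k-i-1}+\mu^{k-t-1}=\mu^k-(\sqrt2-1)\mu^{k-t-1}.\qquad∎$$

Now let w be any rich overlap-free word on d letters. Form ŵ by inserting a new letter a′ in the middle of every factor aa. Then ŵ uses at most 2d letters and has no equal adjacent letters.

Factors of ŵ with unprimed ends correspond to factors of w, compatibly with occurrences and reversal. A palindrome q whose end letters are a′ always occurs inside aqa. Hence all complete returns to palindromes in ŵ are palindromes, and ŵ is rich.

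An overlap cXcXc in ŵ can be shifted one position, if necessary, so that c is unprimed. Deleting the primed letters would then give an overlap in w. So ŵ is overlap-free, and Lemma 7 gives |w| + 1 ≤ μ^{2d}.

Every rich word of length ⌊μ^{2d}⌋ on d letters therefore contains an overlap of period less than μ^{2d}/2. Hence

$$RT_d\ge2+2\mu^{-2d}=2+2(3+2\sqrt2)^{-d}.$$

This completes the proof of Theorem C. ∎
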